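\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\II{\mathbb I}
\newcommand\TT{\mathbb T}
\newcommand\bk{\mathbf k}
\newcommand\fM{\mathfrak M}
\newcommand\fF{\mathfrak F}
\newcommand\cI{\mathcal I}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\eps{\epsilon}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\jk{\operatorname{JK}}
\newcommand\opZ{\operatorname{Z}}
\newcommand\res{\operatorname{Res}}
\newcommand\ct{\operatorname{CT}}
\newcommand\Sym{\operatorname{Sym}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[JK residues beyond the regular case]{Quivers, log Calabi-Yau surfaces and Jeffrey-Kirwan residues beyond the regular case}
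\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Jeffrey-Kirwan residue of the one-loop form of an acyclic quiver computes its refined generalised Donaldson-Thomas invariant, for all dimension vectors, stability vectors and $R$-charges. This settles the conjectural identity studied by Ontani and Stoppa. We extend the identity to quivers with oriented cycles and, numerically, to quasi-homogeneous potentials.

We also express the Gross-Hacking-Keel scattering diagram of an arbitrary Looijenga pair, and its higher genus deformation, through residues of quiver forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Supersymmetric localisation \cite{beht, cordova, hky} expresses the index of a quiver quantum mechanics as a Jeffrey-Kirwan (JK) residue \cite{bv, sv}. Our aim is to identify this residue, especially in the presence of strictly semistable representations.

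Fix a finite quiver $Q$ and a dimension vector $d \neq 0$. We write $|d| = \sum d_i$, $d! = \prod d_i!$, and
\[
(d,e) = \sum_i d_ie_i - \sum_{a: i\to j} d_ie_j,\quad \bra d,e\ket = (d,e)-(e,d),\quad D(d) = 1-(d,d).
\]
For a complex parameter $z$, set $y = e^{\pi{\rm i}z}$ and
\[
s(v) = \frac{\sin(\pi z v)}{\pi z},\qquad \phi(v) = \frac{s(1-v)}{s(v)},\qquad [k] = \frac{y^k-y^{-k}}{y-y^{-1}},
\]
so that $s(v) = v$ and $[k]=k$ at $z=0$. Given $R$-charges $R \in \C^{Q_1}$, the one-loop form is the standard volume form in the variables $u_{i,b}$, $1\le b\le d_i$, taken modulo simultaneous translation, times
\begin{equation}\label{Form}
\opZ_Q(d) = s(1)^{1-|d|}\prod_{i}\prod_{b\neq b'}\phi(u_{i,b'}-u_{i,b})^{-1}\prod_{a:i\to j}\prod_{b,b'}\phi(u_{j,b'}-u_{i,b}+R_a).
\end{equation}
This is $(-1)^{D(d)}$ times the one-loop factor of \cite{os}, Section 3, which is the sign convention of the Introduction to \cite{os}.

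A stability vector $\zeta\in\R^{Q_0}$ defines slopes $\mu(e) = \zeta(e)/|e|$ and has a lift $\widehat\zeta_{i,b}=\zeta_i$. A representation is semistable if no subrepresentation has smaller slope. The conjectural identity of \cite{os}, (1.3), reads
\begin{equation}\label{Conj}
\bar\chi_Q(d,\zeta) = \frac{1}{d!}\jk(\opZ_Q(d),\zeta)\big|_{z=0},
\end{equation}
where $\bar\chi_Q$ is the generalised Donaldson-Thomas (DT) invariant \cite{js, ks}.

Ontani and Stoppa (\cite{os}, Theorem 1.2) proved a version of \eqref{Conj} for acyclic $Q$, with an abelianised residue $\jk_{ab}$, in the limit of large $R$-charges, and for regular $\widehat\zeta$. Ontani \cite{ontani} then obtained nonabelian and refined residue formulae for critical loci in GIT quotients, again for regular stability. Regularity excludes strictly semistable representations, which are the reason for introducing generalised DT invariants. For non-primitive $d$, Lee and Yi \cite{leeyi} observed in examples that the residue produces rational invariants, and the general prediction is formula (3.1) of \cite{bmp}.

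\subsection{Quivers}
We call $\zeta$ \emph{$d$-generic} if $\bra e,d\ket=0$ for all $0<e<d$ with $\mu(e)=\mu(d)$. For every $d$, primitive or not, this holds for general $\zeta$ and for $\zeta = \bra -,d\ket$.

In Section \ref{TreeSec} we extend the JK residue to all stability vectors, by means of explicit rational weights on spanning trees. For $d$-generic $\zeta$ this extension is not needed to read our results: $\jk(\opZ_Q(d),\zeta)$ is then the classical JK residue for \emph{any} regular vector close enough to $\widehat\zeta$ (Corollary \ref{PerturbCor}).

We write $\bar\Omega_Q(d,\zeta;y)$ for the refined DT invariant, with $\bar\Omega_Q(d,\zeta;1)=\bar\chi_Q(d,\zeta)$. It is recalled in Section \ref{AcyclicSec}, together with $\jk_{ab}$.

\begin{thm}\label{AcyclicThm}
Let $Q$ be acyclic, and let $d$, $\zeta$, $R$ be arbitrary. Suppose that $z=0$, or that $y^{2k}\ne1$ for $1\le k\le\max d_i$. Then
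\[
\frac{1}{d!}\jk(\opZ_Q(d),\zeta) = \frac{1}{d!}\jk_{ab}(\opZ_Q(d),\zeta) = \bar\Omega_Q(d,\zeta;y).
\]
In particular \eqref{Conj} holds, and so does the abelianisation identity conjectured in \cite{os}, (4.3).
\end{thm}

When $Q$ has oriented cycles the residue depends on $R$. A potential $W$ will be a finite linear combination of oriented cycles of length at least $3$, and $\bar\chi_{Q,W}$ denotes its DT invariant (\cite{js}, Section 7). The charge of a cycle is the sum of the charges of its arrows. A vector $F\in\Z^{Q_1}$ defines a $\C^*$-action which rescales the arrows.

\begin{thm}\label{CyclicThm}
Let $Q$, $d$, $\zeta$ be arbitrary.
\begin{enumerate}
\item[$(i)$] For $|y|>1$, the residue $\frac1{d!}\jk(\opZ_Q(d),\zeta)$ tends to $\bar\Omega_Q(d,\zeta;y)$ as all $y^{2R_a}\to0$.
\item[$(ii)$] Let $R\in\R^{Q_1}$ be positive on all oriented cycles. Suppose that each cycle of $W$ has $R$-charge $1$ and $F$-charge $0$. Assume that every semistable representation of $(Q,W)$ of slope $\mu(d)$ and dimension at most $d$, whose isomorphism class is fixed by $F$, is nilpotent. Then, at $z=0$,
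\[
\bar\chi_{Q,W}(d,\zeta)=\lim_{\lambda\to\infty}\frac1{d!}\jk(\opZ_{Q,R+\lambda F}(d),\zeta).
\]
\end{enumerate}
\end{thm}

In $(ii)$ the residue is regarded as a rational function of the charges, and we show that it is regular at $R$. If the moduli spaces involved are compact, one can take $F=0$ and there is no limit. A noncompact example is the quiver with potential of $\C^3$, with $F=(1,1,-2)$. We do not prove a refinement of $(ii)$ involving the Hodge theory of vanishing cycles.

\subsection{Log CY surfaces}
Let $m_i\in\Z^2$ be finitely many primitive vectors, with repetitions allowed. Take a projective toric surface whose fan contains the rays $-\R_{\ge0}m_i$, and for each $i$ blow up a general point of the corresponding divisor. This gives a Looijenga pair $(Y,\partial Y)$. All Looijenga pairs arise in this way, up to deformation and toric blowup \cite{ghk}.

Suppose $m(d):=\sum d_im_i\neq0$. Let $N_{g,d}$ be the genus $g$ log Gromov-Witten invariant, with insertion $(-1)^g\lambda_g$, for curves meeting $\partial Y$ at a single point and having degree $d_i$ on the $i$th exceptional divisor (\cite{bousseau}, Section 2). The numbers $N_{0,d}$ are the coefficients of the scattering diagram defining the Gross-Hacking-Keel mirror family \cite{ghk, gps}. The series
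\[
\mathsf N_d = 2\sin(\hbar/2)\sum_{g\ge0}N_{g,d}\,\hbar^{2g-1},\qquad \hbar=2\pi z,
\]
play the same role for its quantisation \cite{bousseau, bousseauMirror}.

Let $Q$ be the quiver with $\max(0,\det(m_i,m_j))$ arrows $i\to j$, and set $\zeta_d=\bra-,d\ket$. We denote by $\jk^0_{ab}$ the abelianised residue at $R=0$, computed by the flag formula of Szenes and Vergne (Definition \ref{FlagDef}). That formula makes sense even if $Q$ has oriented cycles.

\begin{thm}\label{CYThm}
The following identities of power series in $z$ hold whenever $m(d)\ne0$.
\begin{enumerate}
\item[$(i)$] For arbitrary vectors $m_i$,
\[
\mathsf N_d=\frac{(-1)^{D(d)}}{d!}\jk^0_{ab}(\opZ_Q(d),\zeta_d).
\]
\item[$(ii)$] If the $m_i$ with $d_i>0$ lie in a closed half-plane, then for all $R$-charges
\[
\mathsf N_d=\frac{(-1)^{D(d)}}{d!}\jk(\opZ_Q(d),\zeta_d).
\]
\end{enumerate}
\end{thm}

The residue formula of \cite{os}, Theorem 1.4, is the case when $g=0$, each $m_i$ is $(1,0)$ or $(0,1)$, and $\widehat\zeta_d$ is regular. Filippini and Stoppa \cite{fsJK} found residue formulae for general scattering diagrams, but for different forms, built from sums over tropical types. Part $(ii)$ can also be obtained by combining Theorem \ref{AcyclicThm} with the quiver correspondence of \cite{bousseau}. It fails for general $R$ without the half-plane assumption (Remark \ref{TriangleRmk}).

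\subsection{Outline of the proofs}
We move all the polar hyperplanes of $\opZ_Q(d)$ independently and expand the form in partial fractions, indexed by forests. Each forest has a Harder-Narasimhan (HN) filtration. This shows that JK residues are the factors in a Kontsevich-Soibelman factorisation, whose product consists of the integrals of $\opZ_Q(d)$ over the unit torus (Section \ref{WallSec}). For acyclic $Q$ these integrals are the motives of the stacks of all representations, which gives Theorem \ref{AcyclicThm}. In general they are equivariant Hodge series of the same stacks, and Theorem \ref{CyclicThm} $(ii)$ follows by framing (Section \ref{PotentialSec}). For Theorem \ref{CYThm} we match flags with tropical curves (Section \ref{CYSec}).

\section{JK residues and spanning trees}\label{TreeSec}

In this Section we write the residue as a sum over spanning trees. For abelian dimension vectors this was done in \cite{os}, Sections 5 and 6.

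Let $I=\{(i,b): 1\le b\le d_i\}$. Let $\Gamma$ be the directed graph on $I$ with one edge $\alpha$ for each factor $\phi^{\pm1}$ in \eqref{Form}: a \emph{root edge} $(i,b)\to(i,b')$ or an \emph{arrow edge} $(i,b)\to(j,b')$. Its weight is $\rho_\alpha=u_{h(\alpha)}-u_{t(\alpha)}$. We introduce independent parameters $r_\alpha\in\C$ and put $L_\alpha=\rho_\alpha+r_\alpha$. For $S\subseteq I$ we define
\[
P_S=\prod_{\text{arrow edges in }S}\phi(L_\alpha)\prod_{\text{root edges in }S}\phi(-L_\alpha),\qquad \opZ_S=s(1)^{1-|S|}P_S.
\]
Since $\phi(v)^{-1}=\phi(1-v)$, we have $\opZ_I=\opZ_Q(d)$ at the \emph{physical} parameters, given by $r_\alpha=R_a$ on arrow edges and $r_\alpha=-1$ on root edges. For $z\ne0$, points $u$ are taken modulo the periods $z^{-1}\Z^I$.

We call $(z,r)$ \emph{projective} if $s(1)\neq0$ and $s(\sum_{\alpha\in C} r_\alpha)\ne0$ for all simple oriented cycles $C$ of $\Gamma$. We call it \emph{generic} if the same also holds for the signed sums along all simple unoriented cycles. Both loci are complements of analytic hypersurfaces, so they are connected and dense.

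Let $\Gamma_p$ be the set of edges with $s(L_\alpha(p))=0$. We call $p$ \emph{singular} if $\Gamma_p$ contains a spanning tree. For projective parameters $\Gamma_p$ has no oriented cycle, so its weights lie in an open half-space.

The bases consisting of weights are the spanning trees $T$ of $\Gamma$, and they are all lattice bases. So $T$ lies in $\Gamma_p$ for exactly one point $p=p_T$. For generic parameters $\Gamma_{p_T}=T$, and we set
\[
\res_T\opZ_I=\Big(\opZ_I\prod_{\alpha\in T}L_\alpha\Big)\Big|_{L_\alpha=0,\ \alpha\in T}.
\]

Given $\eta\in\R^I$, put $\mu(S)=\sum_{v\in S}\eta_v/|S|$. Each spanning tree determines an expansion
\begin{equation}\label{Coeffs}
\sum_{v\in I}(\eta_v-\mu(I))u_v=\sum_{\alpha\in T}c_\alpha\rho_\alpha.
\end{equation}
We say that $T$ is \emph{stable} if all $c_\alpha>0$, and that $\eta$ is \emph{regular} if no $c_\alpha$ vanishes, for any $T$.

For regular $\eta$ and projective parameters, the classical residue $\jk(\opZ_I,\eta)$ is the sum of the local JK residues at the singular points. We use two properties of the local residue at $p$ (\cite{bv} and \cite{sv}, Section 2). Write $v_\alpha=\rho_\alpha(u-p)$.
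\begin{enumerate}
\item[(a)] It is given by integration over a cycle, which can be taken arbitrarily close to $p$, in the complement of the hyperplanes $v_\alpha=0$, $\alpha\in\Gamma_p$.
\item[(b)] For a spanning tree $T\subseteq\Gamma_p$, it sends $\prod_{\alpha\in T}v_\alpha^{k_\alpha}$ to $1$ if $T$ is stable and all $k_\alpha=-1$, and to $0$ otherwise.
\end{enumerate}

\begin{lem}\label{HoloLem}
For regular $\eta$, the classical residue is holomorphic on the locus of projective parameters. For generic parameters it equals $\sum_{T\ \mathrm{stable}}\res_T\opZ_I$.
\end{lem}
\begin{proof}
The second claim follows from (b). For the first, fix projective $(z_0,r_0)$ and a singular point $p$. For nearby parameters, and $u$ near $p$, we have
\[
\opZ_I=g\prod_{\alpha\in\Gamma_p}(v_\alpha+\delta_\alpha)^{-1},
\]
where $g(u,z,r)$ and $\delta_\alpha(z,r)$ are holomorphic and $\delta_\alpha(z_0,r_0)=0$. The integral over the fixed cycle of (a) is holomorphic in $(z,r)$.

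Suppose $(z,r)$ is generic. Each simple cycle in $\Gamma_p$ gives a relation $\sum\pm(v_\alpha+\delta_\alpha)=\text{const}\ne0$. By these relations, the product above is a linear combination, with constant coefficients, of the corresponding products over spanning trees $T\subseteq\Gamma_p$. Expand such a term in powers of $\delta$. By (b) and Taylor's formula, the integral of $g\prod_{\alpha\in T}(v_\alpha+\delta_\alpha)^{-1}$ is $g|_{v_\alpha=-\delta_\alpha,\,\alpha\in T}$ if $T$ is stable, and $0$ otherwise. So the integral of $\opZ_I$ is the sum of $\res_T\opZ_I$ over stable $T\subseteq\Gamma_p$.

Summing over $p$, we see that $\sum_{T\ \mathrm{stable}}\res_T\opZ_I$ extends holomorphically to $(z_0,r_0)$, and that its value there is the classical residue.
\end{proof}

\begin{definition}\label{JKDef}
Let $\eta$ be arbitrary. If some $c_\alpha$ in \eqref{Coeffs} is negative, put $\eps(T,\eta)=0$. Otherwise, count the maps $f\!:I\to\{1,\dots,N\}$ such that $f(h(\alpha))\le f(t(\alpha))$ for all $\alpha\in T$, with equality when $c_\alpha>0$. Their number is a polynomial in $N$, and $\eps(T,\eta)$ is its linear coefficient. For generic parameters we set
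\[
\jk(\opZ_I,\eta)=\sum_T\eps(T,\eta)\res_T\opZ_I.
\]
By Corollary \ref{PerturbCor} below, this extends holomorphically to all projective parameters. Its value at the physical parameters, for $\eta=\widehat\zeta$, is $\jk(\opZ_Q(d),\zeta)$.
\end{definition}

Stable trees have $\eps=1$. So, by Lemma \ref{HoloLem}, we recover the classical residue for regular $\eta$. The same definitions apply to each nonempty $S\subseteq I$, using $\eta|_S$.

\begin{rmk}
For arbitrary $\zeta$, no choice of chamber, and no average over chambers with nonnegative weights, can satisfy \eqref{Conj}. Let $Q$ be the star with four outgoing arrows, with all $d_i=1$ and $\zeta=0$. Every chamber gives $0$ or $1$. The DT invariant is the linear coefficient of $\sum_{j\le N}j^4$, namely $-\frac1{30}$.
\end{rmk}

\section{Wall-crossing for JK residues}\label{WallSec}

In this Section $Q$ and $\eta$ are arbitrary. We first show that $\eps(T,\eta)$ is Joyce's logarithm of the characteristic function of semistable objects (see \cite{js}, Section 3), in the setting of forests.

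Let $\Phi\subseteq\Gamma$ be a forest with vertex set $S$. A subset of $S$ is \emph{closed} if no edge of $\Phi$ leaves it. Closed subsets are the subrepresentations of the representation of $\Phi$ with all spaces $\C$ and all maps the identity. So forests inherit semistability and HN filtrations.

Let $\pi=(S_1,\dots,S_k)$ be an ordered partition of $S$ into nonempty blocks. We say that $\pi$ \emph{filters} $\Phi$ if each $S_1\cup\dots\cup S_j$ is closed, and that $\pi$ is \emph{monotone} if $\mu(S_1)\le\dots\le\mu(S_k)$. We put $\pi!=\prod_\mu\#\{j:\mu(S_j)=\mu\}!$. For disconnected $\Phi$ we set $\eps(\Phi,\eta)=0$.

\begin{lem}\label{ForestLem}
For every forest $\Phi$, summing over the monotone $\pi$ which filter $\Phi$,
\[
\sum_\pi\frac1{\pi!}\prod_j\eps(\Phi|_{S_j},\eta)=1.
\]
\end{lem}
\begin{proof}
Functions on forests form an associative algebra under
\[
(f*g)(\Phi)=\sum_{U\ \mathrm{closed}}f(\Phi|_U)\,g(\Phi|_{S\setminus U}).
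\]
Let $\Delta_\mu$ be the characteristic function of the semistable forests of slope $\mu$, together with the empty one. By existence and uniqueness of HN filtrations, the product of the $\Delta_\mu$ in increasing order of $\mu$ is the constant function $1$. So it is enough to show that $(\log\Delta_\mu)(\Phi)=\eps(\Phi,\eta)$ for nonempty $\Phi$ of slope $\mu$.

The left hand side is the linear coefficient of $\Delta_\mu^{*N}(\Phi)$, a polynomial in $N$ without constant term. This polynomial vanishes unless $\Phi$ is semistable. In that case it counts chains $\emptyset=U_0\subseteq\dots\subseteq U_N=S$ of closed subsets, each empty or of slope $\mu$. The count is multiplicative under disjoint union, so it is divisible by $N^2$ if $\Phi$ is disconnected.

If $\Phi$ is a tree and $U$ is closed, then $\sum_{v\in U}(\eta_v-\mu)$ is the sum of the $c_\alpha$ over the edges entering $U$. Each $\alpha$ is the only edge entering some closed subset. So $\Phi$ is semistable if and only if all $c_\alpha\ge0$. The chains then correspond to the maps of Definition \ref{JKDef}, by $U_j=f^{-1}\{1,\dots,j\}$.
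\end{proof}

Suppose $z\neq0$. Put $q=y^{-2}$, $\gamma=y^{-1}-y$, $x_v=y^{2u_v}$ and $w_\alpha=y^{2r_\alpha}x_{h(\alpha)}/x_{t(\alpha)}$. Direct calculation gives
\begin{equation}\label{Mult}
\phi(\pm L_\alpha)=(-y)^{\pm1}\frac{1-q^{\pm1}w_\alpha}{1-w_\alpha},\qquad
\res_T\opZ_S=\gamma^{1-|S|}\Big(P_S\prod_{\alpha\in T}(1-w_\alpha)\Big)(p_T).
\end{equation}
We write $\ct$ for the average over the torus $|x_v|=1$.

Consider the algebra with basis $X^S$, $S\subseteq I$, where $X^SX^{S'}=(-y)^{\bra S,S'\ket}X^{S\cup S'}$ for disjoint subsets, and the product is $0$ otherwise. Here subsets are paired through their dimension vectors. By induction on $|S|$, every element with constant term $1$ is uniquely a product, in increasing order of $\mu$, of factors in $1+\operatorname{span}\{X^S:\mu(S)=\mu\}$.

\begin{prop}\label{WallProp}
For generic parameters with all $|y^{2r_\alpha}|<1$, we have
\[
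\sum_{S\subseteq I}\gamma^{-|S|}\ct(P_S)X^S=\prod_\mu^{\nearrow}\exp\Big(\gamma^{-1}\sum_{\mu(S)=\mu}\jk(\opZ_S,\eta)X^S\Big).
\]
\end{prop}
\begin{proof}
It suffices to compare the coefficients of $X^I$. Put $Y_\alpha=(1-w_\alpha)^{-1}$, and $Y_E=\prod_{\alpha\in E}Y_\alpha$ for a set of edges $E$. By \eqref{Mult}, $P_I$ is a linear combination of the $Y_E$.

Let $C$ be a simple unoriented cycle, with forward edges $C^+$ and backward edges $C^-$. Then $\prod_{C^+}w_\alpha=\theta\prod_{C^-}w_\alpha$ for a constant $\theta$, and $\theta\ne1$ by genericity. Since $w_\alpha=(Y_\alpha-1)/Y_\alpha$, this says
\[
Y_{C^-}\prod_{C^+}(Y_\alpha-1)=\theta\,Y_{C^+}\prod_{C^-}(Y_\alpha-1).
\]
So $Y_C$ is a linear combination of the $Y_E$ with $E\subsetneq C$. Applying this repeatedly, we obtain an expansion $P_I=\sum_\Phi K_\Phi Y_\Phi$ over forests with vertex set $I$, with constant coefficients. The weights of a forest are linearly independent, so geometric series give $\ct(Y_\Phi)=1$. Hence
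\begin{equation}\label{CTSum}
\ct(P_I)=\sum_\Phi K_\Phi.
\end{equation}

Fix an ordered partition $\pi$ of $I$. Rescale $x_v$ by $\tau^j$ for $v\in S_j$, and let $\tau\to\infty$. Then $Y_\Phi$ tends to $\prod_jY_{\Phi|_{S_j}}$ if $\pi$ filters $\Phi$, and to $0$ otherwise. In $P_I$, an arrow edge between different blocks contributes $-y$ if it points to the earlier block, and $-y^{-1}$ otherwise. The root edges between different blocks cancel in opposite pairs. So, with $\bra\pi\ket=\sum_{j<l}\bra S_j,S_l\ket$,
\[
(-y)^{\bra\pi\ket}\prod_jP_{S_j}=\sum_{\Phi\text{ filtered by }\pi}K_\Phi\prod_jY_{\Phi|_{S_j}}.
\]
Choose spanning trees $T_j$ of the $S_j$. Multiply by the factors $1-w_\alpha$ for all their edges, and evaluate at the points $p_{T_j}$. By genericity, only the forests with $\Phi|_{S_j}=T_j$ for all $j$ survive. Summing over the $T_j$ with weights $\prod_j\eps(T_j,\eta)$ gives
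\[
(-y)^{\bra\pi\ket}\prod_j\gamma^{|S_j|-1}\jk(\opZ_{S_j},\eta)=\sum_{\Phi\text{ filtered by }\pi}K_\Phi\prod_j\eps(\Phi|_{S_j},\eta).
\]
Now divide by $\pi!$ and sum over monotone $\pi$. By Lemma \ref{ForestLem} and \eqref{CTSum}, the right hand side becomes $\ct(P_I)$. The left hand side becomes $\gamma^{|I|}$ times the coefficient of $X^I$ in the ordered product.
\end{proof}

\begin{cor}\label{PerturbCor}
For every $\eta$, $\jk(\opZ_I,\eta)$ extends holomorphically to all projective parameters. If $\zeta$ is $d$-generic, then $\jk(\opZ_I,\widehat\zeta)=\jk(\opZ_I,\eta')$ for all regular $\eta'$ sufficiently close to $\widehat\zeta$.
\end{cor}
\begin{proof}
Choose $\eta'$ close to $\eta$ and regular on every subset. This is no loss for the second claim, as the residue is locally constant on regular vectors. Strict inequalities between $\eta$-slopes persist for $\eta'$. The left hand side of Proposition \ref{WallProp} does not depend on $\eta$. So, by uniqueness of the factorisation, the factor $\exp(\cL/\gamma)$ for $\eta$ of slope $\mu(I)$ is a product of consecutive factors $\exp(\cL'_j/\gamma)$ for $\eta'$. These involve only subsets of $\eta$-slope $\mu(I)$.

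By the Baker-Campbell-Hausdorff formula, $\cL-\sum_j\cL'_j$ is a rational combination of iterated brackets of the $\cL'_j$, for the bracket $\{-,-\}=\gamma^{-1}[-,-]$. For disjoint subsets we have
\begin{equation}\label{Bracket}
\{X^S,X^{S'}\}=(-1)^{k-1}[k]\,X^{S\cup S'},\qquad k=\bra S,S'\ket.
\end{equation}
Thus $\jk(\opZ_I,\eta)$ is a polynomial in $y^{\pm1}$ and the $\jk(\opZ_S,\eta')$. This holds on an open set of generic parameters, hence for all of them. The first claim now follows from Lemma \ref{HoloLem}.

If $\eta=\widehat\zeta$ with $\zeta$ $d$-generic, then $\bra S,I\setminus S\ket=0$ for all the subsets involved. So the brackets do not contribute to the coefficient of $X^I$.
\end{proof}

We return to the physical parameters. Write $t_a=y^{2R_a}$ and $J_e=\frac1{e!}\jk(\opZ_Q(e),\zeta)$. For $|q|,|t_a|<1$, set
\[
H_e=\frac{1}{e!(1-q)^{|e|}}\ct\Big(\prod_i\prod_{b\ne b'}\frac{1-x_{i,b'}/x_{i,b}}{1-qx_{i,b'}/x_{i,b}}\prod_{a:i\to j}\prod_{b,b'}\frac{1-qt_ax_{j,b'}/x_{i,b}}{1-t_ax_{j,b'}/x_{i,b}}\Big).
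\]

\begin{cor}\label{KSCor}
In the completed quantum torus $X^eX^{e'}=(-y)^{\bra e,e'\ket}X^{e+e'}$, for every $\zeta$ and for $|q|,|t_a|<1$, we have
\[
\sum_e(-y)^{-(e,e)}H_eX^e=\prod^\nearrow_\mu\exp\Big(\gamma^{-1}\sum_{\mu(e)=\mu}J_eX^e\Big).
\]
\end{cor}
\begin{proof}
These parameters are projective, so Proposition \ref{WallProp} holds for them by continuity. If $S$ has dimension vector $e$, then $\gamma^{-|S|}\ct(P_S)=e!(-y)^{-(e,e)}H_e$, by \eqref{Mult} and $\gamma=-y(1-q)$. Finally, $X^e/e!\mapsto\sum_{\dim S=e}X^S$ is an algebra homomorphism which is injective in degrees $e\le d$, and $d$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{AcyclicThm}}\label{AcyclicSec}

Let $V_e$ be the space of representations of dimension $e$, with gauge group $G_e=\prod_i\operatorname{GL}(e_i)$. Taking motivic classes with $[\mathbb A^1]=y^2$, the refined invariants are the rational functions defined by
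\begin{equation}\label{DTDef}
\exp\Big(\gamma^{-1}\sum_{\mu(e)=\mu}\bar\Omega_Q(e,\zeta;y)X^e\Big)=1+\sum_{\mu(e)=\mu}(-y)^{(e,e)}\frac{[V_e^{ss}]}{[G_e]}X^e.
\end{equation}
Their values at $y=1$ are the invariants $\bar\chi_Q(e,\zeta)$ \cite{js, ks}. Reineke's HN recursion \cite{reineke} says that the ordered product of the series \eqref{DTDef} is
\[
A_Q=\sum_e(-y)^{(e,e)}\frac{[V_e]}{[G_e]}X^e=\sum_e\frac{(-y)^{-(e,e)}}{(q)_e}X^e,\qquad (q)_e=\prod_i\prod_{k=1}^{e_i}(1-q^k).
\]

\begin{lem}\label{CTLem}
If $Q$ is acyclic, or if all $t_a=0$, then $H_e=1/(q)_e$.
\end{lem}
\begin{proof}
Expand the arrow factors in powers of the $t_a$. The root factors are unchanged when all the variables at one vertex are rescaled together. If $Q$ is acyclic, no nonempty product of arrow monomials $x_{j,b'}/x_{i,b}$ is invariant under all such rescalings. So in both cases the arrow factors can be replaced by $1$. By Weyl's integration formula, what remains is the Hilbert series of $\C[\operatorname{Lie}G_e]^{G_e}$, which is $1/(q)_e$.
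\end{proof}

We now recall abelianisation, for $Q$ without loops. Normalise $\zeta$ so that $\zeta(d)=0$. Write $\bk\vdash d$ for a collection of integers $k_{i,\ell}\ge0$ with $\sum_{\ell\geq 1}\ell k_{i,\ell}=d_i$. The quiver $Q(\bk)$ has $k_{i,\ell}$ vertices of type $(i,\ell)$. Each arrow $i\to j$ gives $\ell\ell'$ arrows from every vertex of type $(i,\ell)$ to every vertex of type $(j,\ell')$. We use the dimension vector $\II=(1,\dots,1)$ and the stability vector $\zeta^\bk$ with value $\ell\zeta_i$ on type $(i,\ell)$. The abelianised residue is
\begin{equation}\label{AbDef}
\jk_{ab}(\opZ_Q(d),\zeta)=d!\sum_{\bk\vdash d}\omega_\bk\jk(\opZ_{Q(\bk)}(\II),\zeta^\bk),\qquad \omega_\bk=\prod_{i,\ell}\frac{1}{k_{i,\ell}!\,(\ell[\ell])^{k_{i,\ell}}}.
\end{equation}
Let $D(\bk)$ be $D(\II)$, computed for $Q(\bk)$. This quiver has $\dim V_d$ arrows, so
\begin{equation}\label{Sign}
(-1)^{D(d)+D(\bk)}=\prod_{i,\ell}(-1)^{(\ell-1)k_{i,\ell}}.
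\end{equation}
Thus, at $z=0$, \eqref{AbDef} is the definition of \cite{os}, Section 4, in our sign convention.

\begin{proof}[Proof of Theorem \ref{AcyclicThm}]
By Lemma \ref{CTLem}, the left hand side of Corollary \ref{KSCor} is $A_Q$. Uniqueness of the factorisation gives $J_d=\bar\Omega_Q(d,\zeta;y)$ for $|q|,|t_a|<1$.

As $Q$ is acyclic, a simple oriented cycle of $\Gamma$ consists of at most $d_i$ root edges over one vertex $i$. So the physical parameters are projective exactly when $s(k)\ne0$ for $1\le k\le\max d_i$. This is the set of $(z,R)$ in the statement. It is connected, and $J_d$ is holomorphic on it by Corollary \ref{PerturbCor}. So the identity holds on the whole set.

Applying this to each $Q(\bk)$ reduces the claim about $\jk_{ab}$ to
\[
\bar\Omega_Q(d,\zeta;y)=\sum_{\bk\vdash d}\omega_\bk\,\bar\Omega_{Q(\bk)}(\II,\zeta^\bk;y).
\]
This is the formula of \cite{mps, rsw}. We include an argument which needs no coprimality. Order the vertices so that all arrows point to earlier vertices. Euler's $q$-exponential identity gives
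\[
A_Q=\prod_i\exp\Big(\gamma^{-1}\sum_{\ell\ge1}p_{i,\ell}X^{\ell i}\Big),\qquad p_{i,\ell}=\frac1{\ell[\ell]}.
\]
Treat the $p_{i,\ell}$ as variables, and factor this product as $A_{<0}A_0A_{>0}$ according to the sign of $\zeta$. The coefficient of $X^d$ in $\gamma\log A_0$ has the form $\sum_{\bk\vdash d}C_\bk\prod p_{i,\ell}^{k_{i,\ell}}/k_{i,\ell}!$.

To extract $C_\bk$, substitute $p_{i,\ell}=\sum\tau_v$, summing over the vertices of $Q(\bk)$ of type $(i,\ell)$, where the $\tau_v$ are central and $\tau_v^2=0$. The elements $\tau_vX^{\ell i}$ generate the quantum torus of $Q(\bk)$ truncated at $\II$, and the product becomes $A_{Q(\bk)}$. Hence $C_\bk=\bar\Omega_{Q(\bk)}(\II,\zeta^\bk;y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CyclicThm} $(i)$]
By Corollary \ref{KSCor}, $J_d$ is a polynomial in $y^{\pm1}$ and the $H_e$, and these are holomorphic at $t=0$. Now apply Lemma \ref{CTLem} and uniqueness of the factorisation.
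\end{proof}

\section{JK residues and quivers with potential}\label{PotentialSec}

In this Section we interpret $J_e$ geometrically, for arbitrary $Q$. Let $\TT=(\C^*)^{Q_1}$ act on $\fM_e=[V_e/G_e]$, so that the coordinate functions of the arrow $a$ have weight $t_a$. With $\mathbb L$ the cotangent complex, put
\[
H^{ss}_e=\chi^\TT(\fM_e^{ss},\Lambda_{-q}\mathbb L)=\sum_{p\geq 0}(-q)^p\chi^\TT(\fM_e^{ss},\Lambda^p\mathbb L).
\]
The semistable moduli space is projective over $V_e/\!\!/G_e$ \cite{king}, and $\C[V_e]^{G_e}$ is generated by traces along oriented cycles \cite{lbp}. So the $\TT$-weight spaces above are finite dimensional. The fibre over $0\in V_e/\!\!/G_e$ is projective and consists of the nilpotent representations.

\begin{prop}\label{HodgeProp}
After expansion in $q$ and $t$, we have
\[
\exp\Big(\gamma^{-1}\sum_{\mu(e)=\mu}J_eX^e\Big)=1+\sum_{\mu(e)=\mu}(-y)^{-(e,e)}H_e^{ss}X^e.
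\]
\end{prop}
\begin{proof}
In K-theory $\mathbb L=V_e^*-(\operatorname{Lie}G_e)^*$. So Weyl's integration formula gives $H_e=\chi^\TT(\fM_e,\Lambda_{-q}\mathbb L)$.

We apply nonabelian localisation (\cite{teleman}, Section 2, and \cite{hl}, Theorem 5.1; see also \cite{km} for its use in wall-crossing). An HN type $(e_1,\dots,e_k)$, with increasing slopes, has centre $\mathfrak Z=\prod_j\fM^{ss}_{e_j}$, carrying universal representations $E_j$. Let $N_-$ and $N_+$ be the sums of the complexes $R\operatorname{Hom}(E_j,E_l)[1]$ over $j<l$ and $j>l$ respectively. Then $N_-$ is the normal bundle of the stratum, of rank $c=-\sum_{j<l}(e_j,e_l)$. The localisation formula states that, for a perfect complex $\mathcal E$,
\[
\chi^\TT(\fM_e,\mathcal E)=\sum_{\text{HN types}}(-1)^c\chi^\TT\big(\mathfrak Z,\mathcal E\otimes\Sym N_+^\vee\otimes\Sym N_-\otimes\det N_-\big).
\]
We have $\mathbb L|_{\mathfrak Z}=\mathbb L_{\mathfrak Z}+N_+^\vee+N_-^\vee$. So, for $\mathcal E=\Lambda_{-q}\mathbb L$, the summand is
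\[
q^c\chi^\TT\big(\mathfrak Z,\Lambda_{-q}\mathbb L_{\mathfrak Z}\otimes\Lambda_{-q}N_+^\vee\otimes\Sym N_+^\vee\otimes\Lambda_{-1/q}N_-\otimes\Sym N_-\big).
\]
Consider the central $\C^*$ acting on $E_j$ with weight $-j$. It acts trivially on $\mathbb L_{\mathfrak Z}$, and with negative weights on $N_+^\vee$ and $N_-$. Only weight zero contributes, so the summand is $q^c\prod_jH^{ss}_{e_j}$.

Since $-(e,e)-2c=-\sum_j(e_j,e_j)+\sum_{j<l}\bra e_j,e_l\ket$, the ordered product of the right hand sides in the statement is $\sum_e(-y)^{-(e,e)}H_eX^e$. Now compare with Corollary \ref{KSCor}.
\end{proof}

Suppose $e$ is \emph{coprime}, meaning that no $0<e'<e$ has the same slope. Then $\fM_e^{ss}\cong M\times B\C^*$ for a smooth variety $M$, and the Proposition gives $J_e=(-y)^{\dim M}\chi^\TT(M,\Lambda_{-q}\Omega_M)$; compare \cite{ontani}. By equivariant Riemann-Roch this is $\int_M\prod_j\xi_j\phi(-\xi_j)$. Here the $\xi_j$ are the equivariant Chern roots of $TM$, and the integral is defined by localisation and evaluated at $R\in\operatorname{Lie}\TT$. At $z=0$ we obtain an identity of rational functions,
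\begin{equation}\label{Coprime}
J_e=\cI(M;R):=\int_M\prod_j(-1-\xi_j).
\end{equation}
If $R$ is positive on oriented cycles, the zero locus of its vector field lies over $0\in V_e/\!\!/G_e$, so it is projective. Localising to this locus shows that $\cI(M;-)$ is regular at $R$.

\begin{proof}[Proof of Theorem \ref{CyclicThm} $(ii)$]
Normalise $\zeta(d)=0$, and let $e$ range over the vectors $e\le d$ with $\zeta(e)=0$. Following \cite{er} and \cite{js}, Section 7.4, add a vertex $\infty$ with one arrow $\infty\to i$ for each $i$. Extend $\zeta$ to $\zeta^\pm$ by $\zeta^\pm_\infty=\pm\delta$, for small $\delta>0$. Then $e+\infty$ is coprime for both extensions. For $\zeta^+$ and $e\neq0$ its moduli space is empty. For $\zeta^-$ it is the space $M_e$ of stable framed representations: semistable representations, with a vector at each vertex, such that no proper subrepresentation of slope zero contains all these vectors.

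Apply Corollary \ref{KSCor} to the extended quiver, in degrees at most $d+\infty$. Let $A_0$ be the slope zero factor for $Q$, and put $B^\pm=\sum_eJ_{e+\infty}(\zeta^\pm)X^{e+\infty}$. By uniqueness of the factorisation for $\zeta_\infty=0$,
\[
(1+\gamma^{-1}B^-)A_0=A_0(1+\gamma^{-1}B^+).
\]
Since $B^+=X^\infty$, we find $B^-=A_0X^\infty A_0^{-1}$. Expand this by \eqref{Bracket}, continue analytically to $z=0$, and use \eqref{Coprime}, giving charge $0$ to the new arrows. For $e\neq0$ the result is
\begin{equation}\label{Framed}
\cI(M_e;R)=\sum_{e_1+\dots+e_l=e}\frac1{l!}\prod_{j=1}^l(-1)^{k_j-1}k_jJ_{e_j},
\end{equation}
where the $e_j$ are nonzero of slope zero, and $k_j=|e_j|+\bra e_j,e_1+\dots+e_{j-1}\ket$. The coefficient of $J_e$ is $\pm|e|$. So $J_d$ is a polynomial with rational coefficients in the $\cI(M_e;-)$. In particular it is regular at $R$.

Let $\cC_e\subseteq M_e$ be the critical scheme of $\operatorname{Tr}W$, with Behrend function $\nu$. By \cite{js}, Theorem 7.23, the relations \eqref{Framed} also hold with $\chi(\cC_e,\nu)$ in place of $\cI(M_e;R)$ and $\bar\chi_{Q,W}(e_j,\zeta)$ in place of $J_{e_j}$. It remains to prove
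\begin{equation}\label{Limit}
\lim_{\lambda\to\infty}\cI(M_e;R+\lambda F)=\chi(\cC_e,\nu).
\end{equation}

Let $M_\beta$ be the components of the $F$-fixed locus of $M_e$, of codimension $c_\beta$. Localise to the common zero locus of $R$ and $F$, which is projective. Each Chern root $\xi$ normal to $M_\beta$ has nonzero $F$-weight, so its contribution $(-1-\xi)/\xi$ tends to $-1$. The other contributions do not depend on $\lambda$. So the limit is $\sum_\beta(-1)^{c_\beta}\cI(M_\beta;R)$.

The function $\operatorname{Tr}W$ is $F$-invariant, so its critical scheme $\cC_\beta$ on $M_\beta$ is supported on $\cC_e\cap M_\beta$. This is projective, by the nilpotency assumption. The integrand of $\cI(M_\beta;R)$ is the equivariant Euler class of $\Omega_{M_\beta}$, twisted by the weight $-1$. Since $W$ has $R$-charge $1$, the form $d\operatorname{Tr}W$ is an invariant section of this bundle. So $\cI(M_\beta;R)$ is the degree of the virtual class of $\cC_\beta$, which equals $\chi(\cC_\beta,\nu_{\cC_\beta})$ by Behrend's theorem \cite{behrend}.

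Finally we localise the Behrend function, following the method of \cite{bf}. We have $\nu(p)=(-1)^{\dim M_e}(1-\chi(\operatorname{MF}_p))$, where $\operatorname{MF}_p$ is the Milnor fibre \cite{behrend}. For $p\in\cC_\beta$, the circle defined by $F$ acts on $\operatorname{MF}_p$, and its fixed locus is the Milnor fibre in $M_\beta$. Thus $\nu(p)=(-1)^{c_\beta}\nu_{\cC_\beta}(p)$. Points which are not fixed contribute $0$ to $\chi(\cC_e,\nu)$, and \eqref{Limit} follows.
\end{proof}

\section{Flags, tropical curves and completion of the proofs}\label{CYSec}

In this Section $Q$ is the quiver attached to the vectors $m_i$, and $\zeta=\zeta_d$. Fix $\bk\vdash d$. From now on $I$ is the vertex set of $Q(\bk)$, and $n=|I|$. Put $m_v=\ell m_i$ for $v$ of type $(i,\ell)$, and $m(S)=\sum_{v\in S}m_v$. Then $Q(\bk)$ has $\max(0,\det(m_v,m_{v'}))$ arrows $v\to v'$.

Consider rooted binary trees with leaves $I$. We identify an internal vertex with its \emph{cluster}, the set $S=S'\sqcup S''$ of leaves descending from its two children. We put $k_S=|\det(m(S'),m(S''))|$, and keep only the trees with all $k_S\neq0$.

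Fix general lines $\mathfrak d_v\subset\R^2$ parallel to $m_v$. A \emph{tropical curve} is such a tree, with a point $p_S\in\R^2$ for each cluster, subject to two conditions. First, $p_S\in\mathfrak d_v$ if $v$ is a child of $S$. Second, if $S$ has parent $S^+$, then $p_{S^+}-p_S=\sigma_Sm(S)$ with $\sigma_S>0$. Let $N^{\rm trop}_\bk$ be the number of tropical curves, counted with multiplicity $\prod_S[k_S]$; it is $1$ if $n=1$.

Bousseau's degeneration formula and tropical correspondence (\cite{bousseau}, Sections 5--7, building on \cite{gps, fsBG}) state that
\begin{equation}\label{Trop}
\mathsf N_d=\sum_{\bk\vdash d}N_\bk^{\rm trop}\prod_{i,\ell}\frac1{k_{i,\ell}!}\Big(\frac{(-1)^{\ell-1}}{\ell[\ell]}\Big)^{k_{i,\ell}}.
\end{equation}

At $R=0$ all the polar hyperplanes of $\opZ_{Q(\bk)}(\II)$ pass through the origin. Let $\fF_1\subset\dots\subset\fF_{n-1}$ be a complete flag of subspaces spanned by weights. Set $\kappa_j=\sum_{\rho_\alpha\in\fF_j}\rho_\alpha$, where parallel arrows are counted separately. The flag is \emph{proper} if the $\kappa_j$ form a basis.

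For a proper flag, choose a lattice basis $\beta_j\in\fF_j$ such that $\kappa_j$ is a positive multiple of $\beta_j$ modulo $\fF_{j-1}$. Let $\res_\fF$ be the iterated residue in these coordinates, that is, the normalised integral over a torus $|\beta_1|\ll\dots\ll|\beta_{n-1}|\ll1$. This choice of basis absorbs the sign $\nu(\fF)$ of \cite{sv}.

\begin{definition}\label{FlagDef}
Let $\eta$ be a general vector close to $\zeta^\bk$, with $\sum_v\eta_v=0$. We define $\jk^0(\opZ_{Q(\bk)}(\II),\zeta^\bk)$ as the sum of $\res_\fF\opZ_{Q(\bk)}(\II)|_{R=0}$ over the proper flags with $\eta\in\sum_j\R_{>0}\kappa_j$. We define $\jk^0_{ab}$ by \eqref{AbDef}, with $\jk^0$ in place of $\jk$.
\end{definition}

When the weights lie in an open half-space, this sum is the classical JK residue (\cite{sv}, Theorem 2.6). The next result shows that it is always independent of $\eta$. It can be seen as a residue form of the flow tree formula \cite{ap, ab}; compare also \cite{bmp}, Section 3.3.

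\begin{prop}\label{FlagProp}
We have $\jk^0(\opZ_{Q(\bk)}(\II),\zeta^\bk)=(-1)^{D(\bk)}N^{\rm trop}_\bk$.
\end{prop}
\begin{proof}
We may assume $n>1$. A flag determines a sequence of partitions of $I$, starting from singletons and merging two blocks $S'_j$, $S''_j$ into $S_j$ at step $j$. Take $\beta_j=u_{v''}-u_{v'}$ for some $v'\in S'_j$, $v''\in S_j''$. Then
\[
\kappa_j\equiv\det(m(S_j'),m(S_j''))\,\beta_j \mod \fF_{j-1}.
\]
So proper flags correspond to our binary trees, together with an ordering $S_1,\dots,S_{n-1}$ of the clusters refining inclusion. We label the two blocks so that the determinant is $k_{S_j}>0$.

We first compute $\res_\fF$, for $z\neq0$. By Fubini's theorem we may integrate over $\beta_{n-1}$ first. Only the arrows between $S'_{n-1}$ and $S''_{n-1}$ involve this variable. By \eqref{Mult}, their factors give a rational function of $y^{2\beta_{n-1}}$ with values $(-y)^{k_I}$ at $0$ and $(-y)^{-k_I}$ at $\infty$. The contour encloses all its poles. Including one factor $s(1)^{-1}$, the integral is therefore
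\[
\frac{(-y)^{-k_I}-(-y)^{k_I}}{y-y^{-1}}=(-1)^{k_I-1}[k_I].
\]
Repeating this for $\beta_{n-2},\dots,\beta_1$ gives $\prod_S(-1)^{k_S-1}[k_S]$. The total sign is $(-1)^{D(\bk)}$, because $\sum_Sk_S$ has the same parity as the number of arrows. The case $z=0$ follows by continuity.

It remains to match the contributing flags with tropical curves. Let $\kappa(S)$ be the sum of the weights of the arrows inside $S$. Its component at $v\in S$ is $\det(m(S),m_v)$. In particular $\kappa(I)=\zeta^\bk$. Since $\kappa_j$ is the sum of the $\kappa(S)$ over the blocks at step $j$, the clusters of a given tree provide a basis $\{\kappa(S)\}$. Write
\begin{equation}\label{Lengths}
\eta=\sum_S\sigma_S\kappa(S),\qquad h_S=\sum_{S'\supseteq S}\sigma_{S'}.
\end{equation}
Here $\sigma_I$ is close to $1$. The coefficient of $\kappa_j$ in $\eta$ is $h_{S_j}-h_{S_{j+1}}$, with $h_{S_n}:=0$. So a flag contributes if and only if $h_{S_1}>\dots>h_{S_{n-1}}>0$. For general $\eta$, exactly one ordering of the clusters has this property if all $\sigma_S>0$, and none does otherwise.

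Now take $\mathfrak d_v=\{p:\det(m_v,p)=\eta_v\}$. These lines are general, since $m(I)\ne0$ and so $\sum\eta_v=0$ can always be achieved by a translation. For a given tree, summing the incidence equations over $v$ gives $\det(m(I),p_I)=0$. So $p_I=-\sigma_Im(I)$ for some real $\sigma_I$, and $p_S=-\sum_{S'\supseteq S}\sigma_{S'}m(S')$. The incidence equations then become exactly the first equation in \eqref{Lengths}. Hence the tree supports a tropical curve, which is unique, if and only if all $\sigma_S>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CYThm}]
Part $(i)$ follows from Proposition \ref{FlagProp}, \eqref{Sign} and \eqref{Trop}.

For $(ii)$, discard the vertices with $d_i=0$. Every arrow then increases the angle of $m_i$ within the half-plane. So $Q$ and all the $Q(\bk)$ are acyclic, and by \cite{sv}, Theorem 2.6, each $\jk^0$ is a classical residue for a regular vector close to $\zeta^\bk$. Since $\zeta^\bk=\bra-,\II\ket$ is $\II$-generic, Corollary \ref{PerturbCor} shows that $\jk^0_{ab}$ equals $\jk_{ab}$ at $R=0$. By Theorem \ref{AcyclicThm}, this equals $\jk(\opZ_Q(d),\zeta_d)$ for every $R$.
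\end{proof}

\begin{rmk}\label{TriangleRmk}
Take $m_1=(1,0)$, $m_2=(0,1)$, $m_3=(-1,-2)$ and $d=(1,1,1)$. There is a single tropical curve, and $N_{0,d}=1$. Give the two arrows $3\to1$ the same $R$-charge, and let $c$ be the charge of the oriented triangle. Then $D(d)=2$, and at $z=0$
\[
\jk(\opZ_Q(d),\zeta_d)=\res_{v=0}\phi(v)^2\phi(c-v)=1+(1-c^{-1})^2.
\]
So the half-plane assumption cannot be dropped from Theorem \ref{CYThm} $(ii)$.
\end{rmk}

\end{document}
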